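\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theointro}{Theorem}
\newtheorem*{propointro}{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\N{\mathbb N}
\def\F{\mathbb F}\def\A{\mathbb A}\def\B{\mathbb B}
\def\cD{\mathcal D}\def\cU{\mathcal U}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cY{\mathcal Y}\def\cE{\mathcal E}
\def\fd{\mathfrak d}\def\ft{\mathfrak t}\def\dd{\mathrm d}\def\HH{\mathrm H}
\def\bq{\mathbf q}\def\Ct{\widetilde{\C}}
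\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ass}{Ass}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\sloppy

\title[$q$-difference systems in several variables]{Functional relations for solutions of $q$-difference systems in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a solution of a linear $q$-difference system in $d$ variables, together with its transforms under auxiliary derivations and dilations. With no assumption on the difference Galois group, we find the exact order of growth of the number of algebraically independent transforms. In particular, a $q$-holonomic series satisfies an algebraic partial differential equation, or an algebraic $\bq$-difference equation, or a mixed equation, if and only if it is a polynomial in $q$-holonomic series of fewer than $d$ monomials. We deduce a necessary and sufficient condition for the parametrized Galois group of a reductive system to be large. The results are applied to $q$-hypergeometric series, seen as functions of their variable and of their parameters.
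\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since H\"older's work on the Gamma function, one expects that a solution of a linear difference equation satisfies no algebraic differential equation, unless there is an evident reason for it. The parametrized Galois theories of Hardouin and Singer \cite{HS} and of Ovchinnikov and Wibmer \cite{OW} turn this expectation into a question about groups. A linear $q$-difference equation has a difference Galois group $G$ and a parametrized Galois group $G^\delta\subset G(\Ct)$, where $\Ct$ is a differentially closed field. For equations with rational coefficients in one variable and $|q|\neq1$, Dreyfus, Hardouin and Roques \cite{DHR} proved that $G^\delta$ contains $G^{\circ,der}(\Ct)$ whenever the derived group $G^{\circ,der}$ of the neutral component is irreducible and almost simple. For the classical groups, they concluded that the nonzero series solutions are differentially transcendental. They also proved that these series are transcendental with respect to a second dilation $z\mapsto\bq z$.

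Arreche and Singer \cite{AS} then treated reductive groups. For series solutions, the assumption on $G$ was removed by Adamczewski, Dreyfus and Hardouin \cite{ADH} in the differential case, and by the same authors with Wibmer \cite{ADHW} in the discrete case, under a mild arithmetic condition on $q$ and $\bq$. These works rely on rationality theorems of Ramis \cite{Ram}, B\'ezivin and Boutabaa \cite{BB}, and Sch\"afke and Singer \cite{SS}; see also \cite{dSG}.

All these results concern one variable, and they fail as stated in several. A product $g(z_1)h(z_1z_2)$ always satisfies an algebraic partial differential equation. A system whose coefficients depend only on $z_1z_2$ may have Galois group $\SL_n(\C)$ and a much smaller parametrized Galois group. The question is whether anything else can produce a relation. We prove that nothing else can.

Let $z=(z_1,\dots,z_d)$ and $\delta_i=z_i\partial/\partial z_i$. The torus $T=(\C^\times)^d$ acts by $f(z)\mapsto f(tz)$ on the field $\C((z))=\C((z_1))\cdots((z_d))$, which contains $\C[[z]]$. Let $\Gamma\subset T$ be a finitely generated Zariski-dense subgroup. A series is \emph{$\Gamma$-finite} if its transforms under $\Gamma$ span a finite-dimensional $\C(z)$-vector space. For $\Gamma=(q^\Z)^d$, with $q$ not a root of unity, we call these series $q$-holonomic. At the other extreme, $\Gamma$ may be generated by one point with multiplicatively independent coordinates, and then a single linear equation is imposed.

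The auxiliary operators are given by a subspace $\fd$ of $\ft=\bigoplus\C\delta_i$ and a finitely generated subgroup $\Lambda\subset T$. We assume that $\Lambda$ is \emph{independent} of $\Gamma$: the two subgroups of $\C^\times$ generated by the coordinates of the points of $\Gamma$ and of $\Lambda$ have finite intersection. Let $\cD=\mathrm{Sym}(\fd)\otimes\C[\Lambda]$. Fix a finite symmetric set of generators of $\Lambda$, and let $\cD_n$ be spanned by the products of at most $n$ factors taken among these generators and the elements of $\fd$. We set
\[
t_f(n)=\trdeg_{\C(z)}\C(z)(\cD_nf).
\]
For a subspace $E\subset\Q^d$, let $\fd_E\subset\fd$ consist of the derivations killing the monomials with exponent in $E$, and $\Lambda_E\subset\Lambda$ of the dilations fixing them. Put
\[
\rk_\cD E=\dim(\fd/\fd_E)+\rk(\Lambda/\Lambda_E).
\]
This number is $\dim E$ if $(\fd,\Lambda)$ is $(\ft,1)$ or $(0,(\bq^\Z)^d)$, and it is $2\dim E$ for $(\ft,(\bq^\Z)^d)$. Our main result is the following, see Theorem~\ref{theo:growth} and Corollary~\ref{coro:series}.

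\begin{theointro}
Let $f\in\C((z))$ be $\Gamma$-finite. Let $m\geq0$ be the least integer such that $f$ is a polynomial, with coefficients in $\C(z)$, in $\Gamma$-finite series each of which is supported on a subspace $E$ with $\rk_\cD E\leq m$. Then
\[
1+t_f(n)\asymp n^m\qquad(n\to\infty).
\]
\end{theointro}

Thus $f$ satisfies an algebraic partial differential equation, possibly involving independent dilations as well, exactly when it is a polynomial in $\Gamma$-finite series of fewer than $d$ monomials (Corollary~\ref{coro:criterion}). For $d=1$, this contains the transcendence theorems of \cite{ADH,ADHW} for $q$-difference equations. Neither assumption on $\Gamma$ and $\Lambda$ can be omitted. If $\Gamma$ is not dense, it fixes a nonconstant monomial $z^a$, and $\exp(z^a)$ or $\exp(z^{-a})$ is a counterexample for $(\ft,1)$. If $(\fd,\Lambda)=(0,\Gamma)$, then $t_f$ is always bounded.

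On the Galois side, the main theorem of \cite{DHR} extends as follows, see Theorem~\ref{theo:group}.

\begin{theointro}
Consider a linear $\Gamma$-difference system over $\C(z)$ such that $G^\circ$ is reductive, and let $G_1$ be an almost simple normal subgroup of $G^\circ$. Then $G^\delta$ contains $G_1(\Ct)$ if and only if the system given by the adjoint action on $\Lie G_1$ does not descend to fewer variables. For $d=1$, it never descends.
\end{theointro}

By their contiguity relations, the $q$-hypergeometric series
\[
{}_n\Phi_n=\sum_{m\geq0}\frac{(a_1;q)_m\cdots(a_n;q)_m}{(b_1;q)_m\cdots(b_n;q)_m}\,x^m,\qquad b_1=q,
\]
are $q$-holonomic in the $2n$ variables $a_1,\dots,a_n,b_2,\dots,b_n,x$. For $n=1$, the $q$-binomial formula ${}_1\Phi_1=(a_1x;q)_\infty/(x;q)_\infty$ is a decomposition of the above kind. There is none for larger $n$, see Corollary~\ref{coro:hyper}.

\begin{propointro}
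Let $n\geq2$ and let $q,\bq$ be multiplicatively independent. The partial derivatives of ${}_n\Phi_n$ in its $2n$ variables, and all their $\bq$-transforms in these variables, are algebraically independent over the rational functions.
\end{propointro}

The paper is organized as follows. In Section~\ref{sec:galois}, we linearize the problem by K\"ahler differentials, as in \cite{Joh}. The invariant differential forms make up a module $V$ over the commutative ring $\cD$, and our goal is to find its associated primes. Section~\ref{sec:iso} shows that isomonodromic systems come from fewer variables; the way we remove singularities there follows \cite{SS,dSG}. Section~\ref{sec:fewer} proves a connectedness statement, which is the reason why $f$ is a polynomial in series of fewer variables and not only algebraic over them. Section~\ref{sec:one} deals with equations of order one by means of discrete residues, in the spirit of \cite{Har,HS}. In Section~\ref{sec:main}, the Lie bracket reduces the general case to these special ones. Applications are given in Section~\ref{sec:appl}, and formal solutions are constructed in the appendix.

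\vskip 5pt
\noindent{\bf General conventions.} We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants. A property holds \emph{virtually} if it holds after replacing $\Gamma$ by a subgroup of finite index. Inside a proof, such a subgroup is again denoted by $\Gamma$. Unadorned tensor products of vector spaces are over $\C$.

\section{Galois theory of $q$-difference systems}\label{sec:galois}

\subsection{Difference fields and modules}

Write $\C^\times=\mu_\infty\times C$, where $\mu_\infty$ is the group of roots of unity and $C$ is uniquely divisible. Passing to subgroups of finite index changes neither $\Gamma$-finiteness nor $\rk_\cD$, so we assume that $\Gamma,\Lambda\subset C^d$. Put $X=\Q^d$. Then $t^a\in C$ is defined for $t\in C^d$ and $a\in X$. By density, $\gamma^a=1$ for all $\gamma\in\Gamma$ only if $a=0$. By independence, the $\Q$-subspaces $C_\Gamma$ and $C_\Lambda$ of $C$ spanned by the coordinates of $\Gamma$ and of $\Lambda$ meet trivially.

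The letter $E$ always denotes a subspace of $X$. Let $K_E=\C(z^a:a\in E)$ and $K=K_X$. We choose an order on $X$ which is lexicographic in some basis. Let $\F$ be the field of series $\sum f_az^a$ whose support is well ordered and contained in a lattice of $X$, and let $\F_E\supset K_E$ be the subfield of series supported on $E$. For a suitable order, $\F$ contains $\C((z))$. To work \emph{at a finite level} means to take all exponents in one sufficiently large lattice.

A \emph{module} over one of these fields is a finite-dimensional vector space with a semilinear action of a subgroup of finite index of $\Gamma$. Morphisms are the virtually equivariant linear maps. In a basis, a module is a compatible system $\gamma(U)=A_\gamma U$.

\subsection{A universal Picard--Vessiot ring}

A \emph{monomial cocycle} is a $1$-cocycle $c$ of $\Gamma$ with values in $Cz^X$. Its \emph{slope} $\lambda_c\in\Hom(\Gamma,X)$ is defined by $c_\gamma\in Cz^{\lambda_c(\gamma)}$. These cocycles form a $\Q$-vector space, written multiplicatively. It does not change when $\Gamma$ is replaced by a subgroup of finite index, because $\Gamma$ acts unipotently on the $\Q$-vector space $Cz^X$. We choose a complement $\Theta$ to the coboundaries $\gamma\mapsto\gamma^a$ which contains $\Hom(\Gamma,C_\Lambda)$, and we put $\Theta_E=\{c\in\Theta:\lambda_c(\Gamma)\subset E\}$.

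Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Gamma$ and let $\ell=(\ell_1,\dots,\ell_r)$ be indeterminates. On the model of \cite{vdPS}, let $\cR=\F[\ell][\Theta]$ be the group algebra of $\Theta$ over $\F[\ell]$, with basis $(\theta_c)$. It is a domain. We extend the actions of $\Gamma$, $\ft$ and $\Lambda$ from $\F$ to $\cR$ by
\begin{gather*}
\gamma_i\ell_i=\ell_i+1,\quad\gamma_j\ell_i=\ell_i\ \ (j\neq i),\quad D\ell_i=0,\quad\tau\ell_i=\ell_i,\\
\gamma\theta_c=c_\gamma\theta_c,\qquad D\theta_c=\sum_i\langle D,\lambda_c(\gamma_i)\rangle\,\ell_i\,\theta_c,\qquad\tau\theta_c=\theta_{\tau c}.
\end{gather*}
Here $D\in\ft$, $\tau\in\Lambda$, $Dz^a=\langle D,a\rangle z^a$, and $(\tau c)_\gamma=\tau^{\lambda_c(\gamma)}c_\gamma$, so that $\tau c\in\Theta$. All these operators commute. They respect the grading $\cR=\bigoplus_\lambda\cR^\lambda$ by the slope of $c$.

Let $\cU(E)$ be the ring of elements of $\cR$ whose $\Gamma$-orbit spans a finite-dimensional $K_E$-space. Put $\cU=\cU(X)$, $\cS_E=\cU(E)\cap\F_E$ and $B_E=\cS_E[\ell][\Theta_E]$. Since $\F_E$ and $K$ are linearly disjoint over $K_E$, we also have $\cS_E=\cU\cap\F_E$. By Proposition~\ref{propo:formal}, the fraction field of $\cR$ has no new constants, and every system over $K_E$ virtually has a fundamental matrix over $\F_E[z^X][\ell][\Theta_E]$. The derivations $\partial/\partial\ell_i$ and the projections of this ring onto its summands $\F_E[\ell]z^a\theta_c$ are $K_E$-linear and commute with $\Gamma$. Therefore
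\begin{equation}\label{eq:UE}
\cU(E)=B_E[z^X],
\end{equation}
and $\cU(E)$ is the union of Picard--Vessiot rings for all the systems over $K_E$.

We use the Picard--Vessiot theory of commuting automorphisms, namely uniqueness, the torsor theorem and the Galois correspondence; see \cite{vdPS} and \cite[Section~6]{HS}. The field $K_E$ has no proper finite extension to which the action of $\Gamma$ virtually extends. Indeed, at a finite level, the branch divisor in the torus would be stable under a dense subgroup, hence empty, and connected unramified coverings of a torus are isogenies. So the Galois groups of the above Picard--Vessiot rings are connected, and they do not change when $\Gamma$ shrinks. Their projective limit is a connected affine group scheme $\Pi(E)$. The functor $W\mapsto(\cU(E)\otimes W)^{\Pi(E)}$ is a tensor equivalence between its representations and the modules over $K_E$.

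Put $\Pi=\Pi(X)$. The image of $\Pi\to\Pi(E)$ is the subgroup fixing $z^X$, so it contains the derived group of $\Pi(E)$. We let
\[
\cU_E=K\otimes_{K_E}\cS_E[\ell][\Theta]\subset\cU
\]
be the $K$-algebra generated by $\cU(E)$ and all the $\theta_c$. It is a union of Picard--Vessiot rings over $K$, and it is stable under $\ft$ and $\Lambda$. It is thus the ring of invariants of a normal subgroup $\cN_E$ of $\Pi$.

\subsection{Invariant differential forms}\label{sec:forms}

Let $V$ be the space of virtually $\Gamma$-invariant elements of $\Omega_{\cU/K}$. The torsor theorem has the following standard consequences.
\begin{itemize}
\item The space $V$ is spanned by the entries of the matrices $U^{-1}\dd U$, for $U$ a fundamental matrix, and $\Omega_{\cU/K}=\cU\otimes V$.
\item The space $V$ is the continuous dual of $\Lie\Pi$, with the coadjoint action, and $\dd:V\to\bigwedge^2V$ is the transpose of the bracket, up to sign.
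\item The analogous space $V_E\subset V$ for $\cU_E$ is the annihilator of $\Lie\cN_E$, and $\Omega_{\cU/\cU_E}=\cU\otimes(V/V_E)$.
\end{itemize}
The spaces $V$ and $V_E$ are $\cD$-modules, graded by the slope, and $\dd$ is $\cD$-linear for the diagonal action on $\bigwedge^2V$. The Lie algebra $\Lie\Pi$ consists of the $K$-derivations of $\cU$ that commute virtually with $\Gamma$ on each finitely generated subalgebra. So it is normalized by $\ft$ and by $\Lambda$. In particular,
\begin{equation}\label{eq:span}
\text{the $\Pi$-span of a $\cD$-stable subspace of $V$ is $\cD$-stable.}
\end{equation}

The spectrum of $\cD$ is the connected group $\A=\fd^*\times\Hom(\Lambda,\C^\times)$, which we write additively. The action of $\cD$ on the monomial $z^a$ defines a point $\iota(a)\in\A$, and $\iota:X\to\A$ is a homomorphism. A closed subgroup $\B\subset\A$ is the annihilator of a pair $\fd'\subset\fd$, $\Lambda'\subset\Lambda$. Hence $\iota^{-1}(\B)$ is a subspace of $X$, and the coordinate ring $\cD^\B$ of $\A/\B$ is the algebra of operators attached to $(\fd',\Lambda')$. Everything we prove for $\cD$ thus applies to $\cD^\B$, with $\ker\iota$ replaced by $\iota^{-1}(\B)$. The Zariski closure $\A_E$ of $\iota(E)$ is a connected subgroup of dimension $\rk_\cD E$.

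For a $\cD$-module $W$, let $\Ass W$ be the set of irreducible closed subsets of $\A$ whose ideal is the annihilator of an element of $W$. The \emph{support} of $w\in W$ is the zero set of its annihilator, and $w$ is \emph{$\cD$-finite} if this set is finite. A \emph{period} of a closed set $Z\subset\A$ is an $a\in X$ such that $Z+\iota(a)=Z$. The periods form a subspace, and we call $Z$ \emph{periodic} if it has a period outside $\ker\iota$. A point is not periodic.

If $E=\ker\iota$, then $\fd$ kills $B_E$ and $\Lambda$ fixes it. By \eqref{eq:UE}, the space $V_E$ is spanned by the $\dd\theta_c/\theta_c$ and by entries of matrices $U^{-1}\dd U$ with $U\in\GL_n(B_E[z^X])$. Any product of two operators $D$ or $\tau-1$ kills $\dd\theta_c/\theta_c$. Hence
\begin{equation}\label{eq:finite}
\text{all the elements of $V_{\ker\iota}$ are $\cD$-finite.}
\end{equation}

\subsection{Two technical results}\label{sec:tech}

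A module $M$ over $K$ is \emph{isomonodromic} if it carries an action of $\cD$, commuting virtually with $\Gamma$, in which $\fd$ acts by connections and $\Lambda$ acts semilinearly.

\begin{lem}\label{lem:slope}
Let $W$ be $V/V_E$, or the space of virtually invariant elements of $\cU\otimes_KM$ for an isomonodromic $M$. If $Z\in\Ass W^\lambda$, then $\lambda(\Gamma)$ consists of periods of $Z$.
\end{lem}

\begin{proof}
Fix $\gamma\in\Gamma$. Extend the character $c\mapsto c_\gamma$ of $\Hom(\Gamma,C_\Lambda)$ to a character $\epsilon$ of $\Theta$. The $\F$-automorphism $g$ of $\cR$ given by $g\ell_i=\gamma\ell_i$ and $g\theta_c=\epsilon(c)\theta_c$ commutes with $\Gamma$, so it defines an element of $\Pi$. On $\cR^\lambda$, and hence on $W^\lambda$, we have
\[
gDg^{-1}=D+\langle D,\lambda(\gamma)\rangle,\qquad g\tau g^{-1}=\tau^{\lambda(\gamma)}\,\tau .
\]
So, if $w\in W^\lambda$ has support $Z$, then $g^iw$ has support $Z-i\,\iota(\lambda(\gamma))$. The $g^iw$ span a finite-dimensional space, so there are only finitely many such translates. Thus a nonzero multiple of $\lambda(\gamma)$ is a period, and so is $\lambda(\gamma)$.
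\end{proof}

Let $E\neq X$ and $k=K_E$. Let $y=(y_1,\dots,y_s)$ be monomials whose exponents form a basis of a complement of $E$. Replacing the $y_i$ by roots, we can arrange that $k(y)$ contains any given finite subset of $K$. Put $\cO=k[y^{\pm1}]$. Each prime divisor $Y$ of $\Spec\cO$ has an equation $p_Y$ whose constant term in $y$ is $1$. Its local ring is denoted by $\cO_Y$ and its stabilizer in $\Gamma$ by $\Gamma_Y$. A derivation $D\in\ft$ killing $k$ is \emph{transverse} to $Y$ if $p_Y$ does not divide $Dp_Y$. It then raises the order of every pole along $Y$ by exactly one.

\begin{lem}\label{lem:div}
\begin{enumerate}
\item The only $\Gamma$-stable ideals of $\cO$ are $0$ and $\cO$.
\item The group $\Gamma/\Gamma_Y$ is free of positive rank. If $\gamma\tau^jY=Y$ with $\gamma\in\Gamma$, $\tau\in\Lambda$ and $j\neq0$, then $\gamma Y=\tau Y=Y$.
\item If $E=\ker\iota$, then some $\tau\in\Lambda$ moves $Y$ or some $D\in\fd$ is transverse to $Y$.
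\item If $D_0\in\ft$ and $\langle D_0,\cdot\rangle$ has kernel $E$ on $X$, then $D_0$ is transverse to every $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
In a nonzero stable ideal, take $p\neq0$ with the least number of terms in $y$, normalized to have constant term $1$. Then $\gamma p-p=0$ for all $\gamma$, so $p=1$. This proves (1).

Let $\Sigma\subset X$ be the support of $p_Y$ as an element of $\F$; it is not contained in $E$. Comparing Newton polytopes and constant terms in $y$, we see that $t\in C^d$ fixes $Y$ if and only if $tp_Y=p_Y$, that is, $t^a=1$ for all $a\in\Sigma$. Likewise, $p_Y$ divides $Dp_Y$ if and only if $\langle D,\Sigma\rangle=0$. Now (2), (3) and (4) follow, because $\Gamma$ is dense, $C$ is torsion-free and $C_\Gamma\cap C_\Lambda=1$.
\end{proof}

\section{Isomonodromy}\label{sec:iso}

\begin{propo}\label{propo:iso}
Let $E=\ker\iota$. Then $\cN_E$ acts trivially on the representation attached to an isomonodromic module $M$.
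\end{propo}

\begin{proof}
We may assume that $E\neq X$, and we use the notation of Section~\ref{sec:tech}. It is enough to show that $M$ is spanned by vectors whose $\Gamma$-orbit spans a finite-dimensional $k$-space. Indeed, every virtually equivariant $K$-linear map $M\to\cU$ then takes its values in $\cU_E$. Choose a basis of $M$, and choose $y$ so that the $k(y)$-span $M_1$ of this basis is stable under $\Gamma$ and $\cD$. Let $L^0_Y\subset M_1$ be the $\cO_Y$-lattice spanned by the basis.

\emph{Step 1. There are $\cO_Y$-lattices $L_Y$ such that $\gamma L_Y=L_{\gamma Y}$ for all $\gamma\in\Gamma$, and $L_Y=L^0_Y$ for almost all $Y$.} Only finitely many $\Gamma$-orbits of divisors contain a pole of some $A_\gamma^{\pm1}$. On the other orbits we take $L_Y=L_Y^0$. We treat each remaining orbit $\Gamma Y$ separately, according to Lemma~\ref{lem:div}(3).

Suppose that $D\in\fd$ is transverse to $Y$, and thus to the whole orbit. At each divisor of the orbit there is at most one $D$-stable lattice. Indeed, the transition matrix $F$ between two of them satisfies $DF=BF-FB'$ with $B$ and $B'$ regular, so $F$ has no pole, and neither has $F^{-1}$. The orbit is infinite, and $L^0$ is $D$-stable at almost all of its members. Transport by $\Gamma$ gives a $D$-stable lattice at every member, and uniqueness gives the two required properties.

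Suppose that $\tau\in\Lambda$ moves $Y$. By Lemma~\ref{lem:div}(2), the orbit of $Y$ under $\Gamma$ and $\tau$ is identified with $(\Gamma/\Gamma_Y)\times\Z\simeq\Z^\rho$, where $\rho\geq2$. For $Y'$ in this orbit, put $L_{Y'}=\tau^{-j}L^0_{\tau^jY'}$ with $j$ large. This is independent of $j$, and equivariant under $\Gamma$ and $\tau$. Outside a large box of $\Z^\rho$, the family $L^0$ is equivariant for the steps between neighbouring points. The complement of the box is connected, and $L=L^0$ at $\tau^jY$ for $j$ large. Hence $L=L^0$ outside the box.

\emph{Step 2. The orders of the entries of $A_\gamma^{\pm1}$ at $y_i=0$ and at $y_i=\infty$ are bounded below, uniformly in $\gamma$.} Each of these valuations is given by a linear form $\nu$ on $X$ vanishing on $E$. The assertion does not involve the order on $X$, so we may use an order whose first coordinate is $\nu$. Then the valuation extends to $\F$. Taking the minimum over the coefficients extends it to a $\Gamma$-invariant valuation of $\F[\ell][\Theta_E]$. The solution space of $M$ is finite-dimensional, so by Lemma~\ref{lem:slope} all its slopes take values in $E$. Thus there is virtually a fundamental matrix $U\in\GL_n(\F[\ell][\Theta_E])$, and $A_\gamma=\gamma(U)U^{-1}$ gives the bound.

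To conclude, let $L=\bigcap_YL_Y$. By Step 1, it is $\Gamma$-stable, and $p\cO^n\subset L\subset p^{-1}\cO^n$ for some nonzero $p\in\cO$. So $L$ spans $M$. For $w\in L$, the vectors $p\,\gamma(w)\in\cO^n$ have bounded degree in each $y_i^{\pm1}$ by Step 2. Hence they span a finite-dimensional $k$-space.
\end{proof}

\section{Systems in fewer variables}\label{sec:fewer}

\begin{propo}\label{propo:conn}
Let $\cE$ be a finite nonempty set of subspaces of $X$, and let $\cN=\bigcap_{E\in\cE}\cN_E$.
\begin{enumerate}
\item A homomorphism from $\Pi$ onto a simple adjoint group which is trivial on $\cN$ factors through $\Pi\to\Pi(E)$ for some $E\in\cE$.
\item An irreducible representation of $\Pi$ in which $\cN$ has finite image is the tensor product of a character and of representations of groups $\Pi(E)$ with $E\in\cE$.
\item The group $\cN$ is connected.
\end{enumerate}
\end{propo}

We begin with a lifting lemma. At a finite level, the multiplicative group of rational functions is $\Gamma$-equivariantly the direct product of the group of monomials $cz^a$, $c\in\C^\times$, and of the group of functions with leading term $1$. The second factor is the group $\Div$ of divisors of the torus.

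\begin{lem}\label{lem:lift}
Every homomorphism $\Pi(E)\to\PGL_n$ lifts to $\GL_n$.
\end{lem}

\begin{proof}
The action on the algebra of $n\times n$ matrices corresponds to a central simple algebra of degree $n$ over $K_E$, with a virtual action of $\Gamma$. We descend it to a finite level, over the function field of a torus $T_E$. Its ramification divisor in $T_E$ is $\Gamma$-stable, hence empty. By purity \cite[Section~3.7]{CTS}, an unramified class belongs to $\mathrm{Br}(T_E)$. Being killed by $n$, it comes from $\HH^2(T_E,\mu_n)$, on which the $n$-th power map of $T_E$ acts as $n^2=0$. So the algebra is $\End(M)$ for a $K_E$-vector space $M$.

By the Skolem--Noether theorem, $\Gamma$ acts semilinearly on $M$ up to scalars. The obstruction to a true action lies in $\HH^2(\Gamma,K_E^\times)$, and taking determinants shows that it is killed by $n$. Now $\Div$ is a sum of permutation modules $\Z[\Gamma/\Gamma']$. By Poincar\'e duality and Shapiro's lemma, $\HH^2(\Gamma,\Z[\Gamma/\Gamma'])\simeq\HH_{r-2}(\Gamma',\Z)$, which is torsion-free. So the obstruction comes from an $n$-torsion class with coefficients in the divisible group $\C^\times z^E$, and hence from $\HH^2(\Gamma,\mu_n)=\Hom(\bigwedge^2\Gamma,\mu_n)$. It vanishes on the subgroup of $n$-th powers. Thus $M$ is a module, and its representation is the desired lift.
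\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo:conn}]
(1) Each $\cN_E$ is normal, so its image is trivial or everything. If all these images were everything, so would be the image of the iterated commutator of the $\cN_E$, which lies in $\cN$. So some $\cN_E$ has trivial image. The kernel of $\Pi\to\Pi(E)$ is commutative modulo $\cN_E$, so it has trivial image too. Finally, the image of $\Pi$ in $\Pi(E)$ contains the derived group, so it has the same simple adjoint quotients as $\Pi(E)$.

(2) The image of $\Pi$ is a connected reductive group. Hence the representation is, projectively, a tensor product of projective representations of simple adjoint quotients of $\Pi$. The image of $\cN$ in each of them is finite and normal, hence trivial. We apply (1) and Lemma~\ref{lem:lift}.

(3) If $\cN$ is not connected, it has a finite nontrivial image in some representation of $\Pi$, and hence in one of its composition factors. By (2), it is enough to show that a character $\chi$ of $\Pi$ of finite order on $\cN$ is trivial on $\cN$.

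The group $\Pi/\cN$ embeds in $\Hom(\Theta,\mathbb G_m)\times\prod_{E\in\cE}\Pi(E)$, and its projections are normal subgroups of the factors. So its radical and its unipotent radical lie in those of the product, and every character of $\Pi/\cN$ has a power that extends to the product. Let $\alpha$ be a cocycle with values in $K^\times$ that defines $\chi$. We have shown that some power $\alpha^N$ is virtually cohomologous to a product of a monomial cocycle and of cocycles with values in the $K_E^\times$, $E\in\cE$.

At a finite level, write $\Div=\Div'\oplus\Div''$, where $\Div'$ is spanned by the prime divisors having an equation in one of these $K_E$, and $\Div''$ by the other ones. The component $\alpha''$ of $\alpha$ satisfies $N\alpha''_\gamma=(\gamma-1)b$ for some $b\in\Div''$. Modulo $N$, the divisor $b$ is invariant and has finite support, so it vanishes. Thus $\alpha''$ is a coboundary. The component $\alpha'$ splits along the $\Gamma$-orbits into cocycles with values in the $K_E^\times$, and the remaining component is virtually a monomial cocycle. So the solution of $\gamma u=\alpha_\gamma u$ lies in the algebra generated by the $\cU_E$, and $\chi$ is trivial on $\cN$.
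\end{proof}

\section{Equations of order one}\label{sec:one}

In this section, $E=\ker\iota$ and $\overline V=V/V_E$. The space $\overline V$ is dual to $\Lie\cN_E$, and $\cN_E$ is connected. So the space $P$ of $\cN_E$-invariant elements of $\overline V$ is also the kernel of $\dd:\overline V\to\bigwedge^2\overline V$. It is a graded $\cD$-submodule.

\begin{propo}\label{propo:one}
Every member of $\Ass P$ is periodic.
\end{propo}

\begin{proof}
We may assume that $E\neq X$, and we use the notation of Section~\ref{sec:tech}. Let $Z\in\Ass P$. Its ideal is the annihilator of some $v\in P^\lambda$. By Lemma~\ref{lem:slope}, we may assume that $\lambda(\Gamma)\subset E$. We shall embed $\cD v$ in a torsion $\cO$-module.

\emph{Step 1. The form of $v$.} The element $v$ is the sum of the differential of a homomorphism $\psi:\cN_E\to\mathbb G_a$ and of a linear combination of differentials of characters of $\cN_E$. As $\mathbb G_a$-torsors over the affine scheme $\Spec\cU_E$ are trivial, there is $f\in\cU$ with $gf=f+\psi(g)$ for $g\in\cN_E$. Then, virtually, $\gamma f-f\in\cU_E$. Each character of the connected normal subgroup $\cN_E$ has a power that extends to $\Pi$. Therefore, in $\Omega_{\cU/\cU_E}$,
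\begin{equation}\label{eq:v}
v=\dd f+\sum_jc_j\frac{\dd u_j}{u_j},
\end{equation}
with $c_j\in\C$, $u_j\in\cU^\times$ and, virtually, $\gamma u_j/u_j\in K^\times$. Each $u_j$ is homogeneous, so $\dd u_j/u_j$ has slope $0$. Taking components of slope $\lambda$, we may assume that $f\in\cR^\lambda$. After shrinking $\Gamma$ and choosing $y$, we have for all $\gamma\in\Gamma$
\begin{equation}\label{eq:cocycles}
\gamma f-f\in k(y)\otimes_kB_E,\qquad\gamma u_j/u_j\in k(y)^\times.
\end{equation}
The poles of the former, and the zeros and poles of the latter, lie in a finite union $\cY$ of $\Gamma\Lambda$-orbits of prime divisors. Let $Q\subset\overline V$ be the set of all the forms \eqref{eq:v} that satisfy \eqref{eq:cocycles} with zeros and poles in $\cY$ in this sense. It is a $\cD$-module containing $v$.

\emph{Step 2. A residue map.} Put $\cM_Y=(k(y)/\cO_Y)\otimes_kB_E$ and $\cM=\bigoplus_Y\cM_Y$. The polar part map $\pi:k(y)\otimes_kB_E\to\cM$ has kernel $\cO\otimes_kB_E$. Choose $\gamma_0\in\Gamma$ outside the finitely many subgroups $\Gamma_Y$, $Y\in\cY$. By Lemma~\ref{lem:div}(2), the group $\gamma_0^\Z$ acts freely on $\cY/\Lambda$. So there is a $\Lambda$-stable set $\cY_0$ of representatives of the $\gamma_0$-orbits in $\cY$, and
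\[
\bigoplus_{Y\in\cY}\cM_Y=\cM_0\oplus(\gamma_0-1)\bigoplus_{Y\in\cY}\cM_Y,\qquad\cM_0=\bigoplus_{Y\in\cY_0}\cM_Y,
\]
is a decomposition of $\cD$-modules. Let $\pi_0$ be the polar part along $\cY$ followed by the projection onto $\cM_0$.

Fix $D_0$ as in Lemma~\ref{lem:div}(4). For $w\in Q$, written as in \eqref{eq:v}, we set
\[
f'=D_0f+\sum_jc_j\frac{D_0u_j}{u_j},\qquad\rho(w)=\pi_0(\gamma_0f'-f').
\]
Since $\dd f'=D_0w$ and $\cN_E$ is connected, $w$ determines $f'$ modulo $\cU_E$. Moreover, $k(y)\otimes_kB_E$ is a direct summand of the $\Gamma$-module $\cU_E$. So, if $f'\in\cU_E$, then $\gamma_0f'-f'=\gamma_0b-b$ with $b\in k(y)\otimes_kB_E$, and $\pi_0$ kills it. Hence $\rho:Q\to\cM_0$ is well defined and $\cD$-linear.

\emph{Step 3. The map $\rho$ is injective.} Suppose that $\rho(w)=0$. We may take the $c_j$ linearly independent over $\Q$. Write $\pi_0(\gamma_0f-f)=(h_Y)$, and let $n_{j,Y}$ be the sum of the orders of $\gamma_0u_j/u_j$ along the $\gamma_0$-orbit of $Y$. Then
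\[
D_0h_Y+\Big(\sum_jc_jn_{j,Y}\Big)\frac{D_0p_Y}{p_Y}=0\quad\text{in }\cM_Y,\qquad Y\in\cY_0.
\]
The derivation $D_0$ kills $B_E$ and is transverse to $Y$. If $h_Y\neq0$, the first term has a pole of order at least $2$. So $h_Y=0$, and then all the $n_{j,Y}$ vanish.

Thus $\pi(\gamma_0f-f)=(\gamma_0-1)h$ for some $h\in\cM$ supported on $\cY$. For $\gamma\in\Gamma$, the element $\pi(\gamma f-f)-(\gamma-1)h$ is fixed by $\gamma_0$ and has finite support in $\cY$, so it is zero. The class of $h$ in the cokernel of $\pi$ is therefore $\Gamma$-invariant. Its annihilator in $\cO$ is a nonzero $\Gamma$-stable ideal, so $h=\pi(b)$ for some $b$, by Lemma~\ref{lem:div}(1). Now $(\gamma-1)(f-b)\in\cO\otimes_kB_E\subset\cU(E)$ for all $\gamma$. Hence $f-b\in\cU(E)$ and $f\in\cU_E$.

In the same way, after dividing $u_j$ by an element of $k(y)^\times$, the divisor of $\gamma u_j/u_j$ is zero for $\gamma=\gamma_0$, and then for all $\gamma$. This cocycle has values in $k^\times y^{\Z^s}$. It is the product of its leading term, which is virtually a monomial cocycle, and of a cocycle with values in $k^\times$. Hence $u_j\in\cU_E$, and $w=0$.

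\emph{Step 4. Conclusion.} The element $\rho(v)$ has support $Z$, and $\cD$ acts $k$-linearly on $\cM_0$. So, for $b\in k^\times$ and a monomial $z^a$ in $y$, the support of $bz^a\rho(v)$ is $Z+\iota(a)$. If $Z$ is not periodic, these irreducible sets of equal dimension are distinct for distinct monomials in $y$. The elements $z^a\rho(v)$ are then linearly independent over $k$. This is impossible, because $\cM_0$ is a torsion $\cO$-module.
\end{proof}

\section{The size of the parametrized Galois group}\label{sec:main}

\subsection{The structure of the module of forms}

The goal of this subsection is the following theorem.

\begin{theo}\label{theo:V}
Every member of $\Ass V$ is a coset of some subgroup $\A_E$. The elements of $V$ whose support has dimension at most $m$ form the submodule $\sum_{\rk_\cD E\leq m}V_E$.
\end{theo}

We first prove two lemmas.

\begin{lem}\label{lem:periodic}
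Let $E=\ker\iota$ and $\overline V=V/V_E$. Every member of $\Ass\overline V$ is periodic.
\end{lem}

\begin{proof}
We first show that a $\cD$-finite element $w\in\overline V$ is zero. By \eqref{eq:span}, the $\Pi$-span $W$ of $\cD w$ is a finite-dimensional $\cD$-module. As $\fd$ and $\Lambda$ normalize $\Lie\Pi$, the diagonal action of $\cD$ preserves $(\cU\otimes W)^\Pi$, which is therefore isomonodromic. By Proposition~\ref{propo:iso}, we have $W\subset P$. Points are not periodic, so $W=0$ by Proposition~\ref{propo:one}.

Suppose now that $Z\in\Ass\overline V$ is not periodic, and choose it of least dimension. Let $v\in\overline V$ have as annihilator the ideal of $Z$. Every nonzero element of $\cD v$ has the same annihilator, so $\cD v\cap P=0$ by Proposition~\ref{propo:one}. Hence $\dd$ embeds $\cD v$ in $\overline V\otimes\overline V$. Over $\cD\otimes\cD$, the associated varieties of $\overline V\otimes\overline V$ are the products $Z_1\times Z_2$ with $Z_1,Z_2\in\Ass\overline V$. For the diagonal action of $\cD$, they are the closures of the images of these products under addition; see \cite[Chapter~IV]{Bou}. So $Z=\overline{Z_1+Z_2}$ for two such varieties.

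A period of $Z_1$ or $Z_2$ is a period of $Z$. Thus neither is periodic, and $\dim Z_1=\dim Z_2=\dim Z$ by minimality. Then $Z=Z_1+\zeta$ for all $\zeta\in Z_2$, so the stabilizer of $Z$ contains $Z_2-Z_2$. Consequently $Z$ is a coset of a connected subgroup $\B$, and $\iota^{-1}(\B)=E$ because $Z$ is not periodic. But $v$ is $\cD^\B$-finite. This contradicts the first paragraph, applied to $\cD^\B$.
\end{proof}

\begin{lem}\label{lem:proj}
Assume that $E$ is convex for the order on $X$. For every finitely generated $\cD$-submodule $W\subset V_E$, there is a $\cD$-linear map $p:V\to V_E$ which is the identity on $W$.
\end{lem}

\begin{proof}
We may assume that $E\neq X$. With $k$ and $y$ as in Section~\ref{sec:tech}, every $f\in\F$ is a series $\sum_{a\in\Q^s}f_ay^a$ with well-ordered support and $f_a\in\F_E$. If $f\in K$, then $f_a\in k$.

We claim that $f_a\in\cS_E$ if $f$ is $\Gamma$-finite. By induction along the convex subspaces, it is enough to treat $s=1$, and we may take $a\in\Z$. For $\gamma\in\Gamma$, there is a relation $\sum_jb_j\gamma^jf=0$ with $b_j\in k[y]$ not all divisible by $y$. Its coefficient of $y^a$ says that a nonzero operator of $k[\gamma]$ sends $f_a$ to a $k$-linear combination of transforms of earlier coefficients. The claim follows by induction on $a$.

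Put $B=\cS_E[\ell][\Theta]$, so that $\Omega_{\cU_E/K}=K\otimes_k\Omega_{B/k}$. By the claim and \eqref{eq:UE}, the elements of $\cU$ are series in $y$ with coefficients in $B$. The map $\sum f_ay^a\mapsto\sum(\dd f_a)y^a$ is a $K$-derivation. It induces a map
\[
\Omega_{\cU/K}\longrightarrow\bigoplus_\lambda\Omega_{B/k}^\lambda((y))
\]
which commutes with $\Gamma$ and $\cD$. On the summand of slope $\lambda$, the algebra $\cD$ preserves the degree in $y$, and $\gamma$ shifts it by the class of $\lambda(\gamma)$ in $X/E$.

Let $\sum\omega_ay^a$ be the image of $v\in V$. It is virtually invariant. Looking at terms of lowest degree, we see that its components of slope $\lambda$ with $\lambda(\Gamma)\not\subset E$ vanish. Therefore each $p_a(v)=\omega_ay^a$ is a virtually invariant element of $\Omega_{\cU_E/K}$. This defines $\cD$-linear maps $p_a:V\to V_E$. The forms spanning $V_E$ that were listed before \eqref{eq:finite} involve finitely many powers of $y$. So $v=\sum_ap_a(v)$ is a finite sum for $v\in V_E$, and a suitable finite sum of the $p_a$ is the identity on $W$.
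\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:V}]
Call $E$ \emph{saturated} if $E=\iota^{-1}(\A_E)$. Replacing $E$ by $\iota^{-1}(\A_E)$ keeps $\A_E$ and enlarges $V_E$, so we only need saturated subspaces. For such an $E$, we apply Lemma~\ref{lem:periodic} and \eqref{eq:finite} to $\cD^{\A_E}$. We find that $V_E$ is the set of $\cD^{\A_E}$-finite elements of $V$, that is,
\begin{equation}\label{eq:VE}
V_E=\{v\in V:\text{the support of $v$ lies in finitely many cosets of }\A_E\}.
\end{equation}
We also find that an associated variety of $V$ over $\cD^{\A_E}$ is either a point or periodic.

Let $Z\in\Ass V$ and let $E$ be its space of periods, which is saturated. Then $Z/\A_E$ is an associated variety of $V$ over $\cD^{\A_E}$, and it is not periodic. So it is a point. This proves the first assertion.

Let $v\in V$ have a support of dimension at most $m$. The components of this support belong to $\Ass V$. So they are cosets of groups $\A_{E_1},\dots,\A_{E_N}$, with $E_i$ saturated and $\rk_\cD E_i\leq m$. Let $W_i$ be the set of elements of $V$ supported on finitely many cosets of $\A_{E_1},\dots,\A_{E_i}$, with $W_0=0$. In view of \eqref{eq:VE}, it remains to prove that
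\begin{equation}\label{eq:split}
W_i=W_{i-1}+V_{E_i}.
\end{equation}

Assume first that $E_i$ is convex. Let $w\in W_i$. There is an ideal $I\subset\cD$, whose zero set is a finite union of cosets of $\A_{E_1},\dots,\A_{E_{i-1}}$, such that $Iw$ is supported on finitely many cosets of $\A_{E_i}$. Then $Iw\subset V_{E_i}$ by \eqref{eq:VE}. Let $p$ be given by Lemma~\ref{lem:proj} for the module $Iw$. The ideal $I$ kills $w-p(w)$, so $w-p(w)\in W_{i-1}$. This proves \eqref{eq:split} in this case.

Every subspace is convex for some order, so we finish by showing that \eqref{eq:split} does not depend on the order. The $K$-space $\mathbb V=(\Omega_{\cU/K})^\Pi$ is spanned by the entries of the matrices $\omega_A=(\dd U)U^{-1}$, where $U$ is any fundamental matrix of a system $A$. By uniqueness of Picard--Vessiot rings, the $K$-linear relations between these entries do not depend on the order. Neither do the operators, since $\gamma\omega_A=A_\gamma\omega_AA_\gamma^{-1}$ virtually, $\tau\omega_A=\omega_{\tau A}$, and $D\omega_A$ is the upper right block of $\omega_{A'}$ for $A'=\left(\begin{smallmatrix}A&DA\\0&A\end{smallmatrix}\right)$. The map $W\mapsto(\cU\otimes W)^\Pi$ is a bijection from the $\Pi$-stable subspaces of $V$ to the unions of submodules of $\mathbb V$. It respects sums, codimensions and stability under each $D$ and each $\tau$.

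Now $W_i/W_{i-1}$ is the set of $\cD^{\A_{E_i}}$-finite elements of $V/W_{i-1}$. By \eqref{eq:span} and induction on $i$, the space $W_i$ is the sum of all the subspaces that contain $W_{i-1}$ with finite codimension and are stable under $\Pi$ and $\cD^{\A_{E_i}}$. The same description holds for $V_{E_i}$, with $0$ in place of $W_{i-1}$. Thus \eqref{eq:split} is a statement about $\mathbb V$ alone.
\end{proof}

\subsection{Transcendence results}

Let $\cU_{\leq m}$ be the algebra generated by the $\cU_E$ with $\rk_\cD E\leq m$. The function $t_f$ of the introduction makes sense for all $f\in\cU$. So the next theorem applies to the entries of a fundamental matrix of any system, whatever its Galois group.

\begin{theo}\label{theo:growth}
Let $f\in\cU$ and let $m\geq0$ be the least integer such that $f\in\cU_{\leq m}$. Then $1+t_f(n)\asymp n^m$.
\end{theo}

\begin{proof}
A series $g\in\F_E$ is killed by $\fd_E$ and fixed by $\Lambda_E$, so $\dim_\C\cD_ng=O(n^{\rk_\cD E})$. The transforms of finitely many $\ell_i$ and $\theta_c$ generate a field of finite transcendence degree. This gives the upper bound.

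For the lower bound, let $m\geq1$. Write $\dd f=\sum_{j=1}^Nu_j\otimes v_j$, with $v_j\in V$ and with $u_j\in\cU$ linearly independent over $\C$. Suppose that all the $v_j$ have a support of dimension less than $m$. By Theorem~\ref{theo:V}, they lie in $\sum_{E\in\cE}V_E$ for a finite nonempty set $\cE$ of subspaces with $\rk_\cD E<m$. Then $f$ is killed by the Lie algebra of $\bigcap_{E\in\cE}\cN_E$. This group is connected by Proposition~\ref{propo:conn}, so it fixes $f$. Hence $f\in\cU_{\leq m-1}$, a contradiction. So some $v_j$ has a support of dimension at least $m$, and $\dim_\C\cD_nv_j\geq cn^m$ for some $c>0$.

Let $F$ be the fraction field of $\cU$. In characteristic zero, $t_f(n)$ is the dimension of the $F$-span of $\cD_n\dd f$ in $F\otimes V$. Let $F'$ be the fraction field of the domain $F^{\otimes N}$, with the diagonal action of $\fd$ and $\Lambda$, and let $\kappa_1,\dots,\kappa_N:F\to F'$ be the natural embeddings. The matrix $(\kappa_i(u_j))$ is invertible, because the $u_j$ are linearly independent. So $v_j$ is an $F'$-linear combination of the elements $w_i=(\kappa_i\otimes1)(\dd f)$ of $F'\otimes V$. By the Leibniz rule, $\cD_nv_j$ lies in the $F'$-span of $\cD_nw_1,\dots,\cD_nw_N$. Therefore $\dim_\C\cD_nv_j\leq N\,t_f(n)$.
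\end{proof}

\begin{coro}\label{coro:series}
The first theorem of the introduction holds.
\end{coro}

\begin{proof}
The upper bound is obtained as above, for the original group $\Lambda$. For the lower bound, we may replace $\Lambda$ by a subgroup of finite index. By Theorem~\ref{theo:growth}, it is enough to show that a series $f\in\C((z))\cap\cU_{\leq m}$ has a decomposition as in the introduction.

Taking the constant term with respect to $\ell$ and $\Theta$, we write $f$ as a polynomial over $K$ in elements of rings $\cS_E$ with $\rk_\cD E\leq m$. Now split all the series according to the classes of their exponents modulo $\Z^d$. These projections are $\C(z)$-linear and commute with $\Gamma$. So an element of $\cS_E$ is a finite sum of terms $z^ag$, with $a\in E$ and $g\in\cS_E\cap\C((z))$. Likewise, an element of $K$ is a finite sum of terms $z^ag$ with $g\in\C(z)$. We expand the polynomial and keep the terms with integral exponents.
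\end{proof}

\subsection{Large parametrized Galois groups}

Here $(\fd,\Lambda)=(\ft,1)$, and $\Ct$ is a differential closure of $\C$ for $d$ commuting derivations. Consider a system over $\C(z)$. Let $G$ be its difference Galois group, so that $G^\circ$ is the image of $\Pi$. Let $G^\delta$ be its parametrized Galois group over $\Ct(z)$, which is Zariski-dense in $G(\Ct)$ by \cite{HS}. We say that a module over $K$ \emph{descends to fewer variables} if it is isomorphic to $K\otimes_{K_E}M'$ for some $E\neq X$ and some module $M'$ over $K_E$.

\begin{theo}\label{theo:group}
Assume that $G^\circ$ is reductive. Let $G_1$ be an almost simple normal subgroup of $G^\circ$, and let $M_1$ be the module attached to the action of $G^\circ$ on $\Lie G_1$. Then $G^\delta$ contains $G_1(\Ct)$ if and only if $M_1$ does not descend to fewer variables. This condition always holds if $d=1$.
\end{theo}

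\begin{proof}
We use Cassidy's classification \cite[Theorems~15, 19 and~20]{Cas}. It says that a connected Zariski-dense differential algebraic subgroup of a semisimple group is an almost direct product of Zariski-dense subgroups of the almost simple factors. It also says that each of these subgroups is either the whole factor, or conjugate to its group of points over the constants of a nonzero space of derivations. The differential type is $d$ in the first case and less than $d$ in the second. We apply this to the Kolchin closure of the derived group of $(G^\delta)^\circ$. It follows that $G^\delta\supset G_1(\Ct)$ if and only if the image of $(G^\delta)^\circ$ in the adjoint group of $G_1$ has differential type $d$.

Ramifying $z$ and shrinking $\Gamma$ do not change $(G^\delta)^\circ$. So this image is the neutral component of the parametrized Galois group of $M_1$. Its type is the degree of growth of the dimensions of the difference Galois groups of the successive prolongations of $M_1$. These dimensions are $\trdeg_KK(\cD_nU)$, for a fundamental matrix $U$ of $M_1$. By Theorem~\ref{theo:growth}, the type is less than $d$ if and only if $U$ has its entries in $\cU_{\leq d-1}$. By Proposition~\ref{propo:conn}(1), this means that $M_1$ descends to fewer variables. If $d=1$, the only proper subspace is $0$ and $\Pi(0)$ is commutative, so $M_1$ cannot descend.
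\end{proof}

If $G^{\circ,der}$ is irreducible, then $G^\circ$ is reductive. So the case $d=1$ contains the main theorem of \cite{DHR}.

\section{Applications}\label{sec:appl}

\subsection{A user friendly criterion}

\begin{coro}\label{coro:criterion}
Let $\bq\in\C^\times$ be such that no positive power of $\bq$ lies in the group generated by the coordinates of $\Gamma$. For a $\Gamma$-finite series $f\in\C((z))$, the following properties are equivalent:
\begin{enumerate}
\item the series $\delta^\alpha f$, $\alpha\in\N^d$, are algebraically dependent over $\C(z)$;
\item the series $f(\bq^\beta z)$, $\beta\in\Z^d$, are algebraically dependent over $\C(z)$;
\item the series $(\delta^\alpha f)(\bq^\beta z)$ are algebraically dependent over $\C(z)$;
\item $f$ is a polynomial over $\C(z)$ in $\Gamma$-finite series, each of which is supported on a hyperplane of $\Q^d$ through the origin.
\end{enumerate}
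\end{coro}

\begin{proof}
The upper bound on $t_f$ shows that (4) implies (1) and (2), and each of these implies (3). Assume (3), and take $(\fd,\Lambda)=(\ft,(\bq^\Z)^d)$. Let $F=\C(z)(\cD f)$. There is a nonzero $L\in F\otimes\cD_{n_0}$, for some $n_0$, with $L\,\dd f=0$ in $\Omega_{F/\C(z)}$. The skew ring $F\otimes\cD$ has no zero divisors, and the left multiples of $L$ kill $\dd f$. Hence
\[
t_f(n)\leq\dim\cD_n-\dim\cD_{n-n_0}=O(n^{2d-1}).
\]
As $\rk_\cD E=2\dim E$, Corollary~\ref{coro:series} gives (4).
\end{proof}

\begin{rem}
Let $f$ be a convergent $\Gamma$-finite power series. Suppose that, on some open set, $f$ is a finite superposition of sums, products and analytic functions of at most $m$ variables. Ostrowski's count of derivatives \cite{Ost} gives $t_f(n)=O(n^m)$ for $(\fd,\Lambda)=(\ft,1)$. So $f$ is a polynomial over $\C(z)$ in $\Gamma$-finite series of at most $m$ monomials.
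\end{rem}

\subsection{Generalized hypergeometric series}

Let $n\geq2$ and let $q,\bq$ be multiplicatively independent. We take $z=(a_1,\dots,a_n,b_2,\dots,b_n,x)$, $d=2n$ and $\Gamma=(q^\Z)^d$. We write $\Phi={}_n\Phi_n\in\C[[z]]$, where $(a;q)_m=\prod_{0\leq i<m}(1-aq^i)$ and $b_1=q$.

\begin{coro}\label{coro:hyper}
The series $(\delta^\alpha\Phi)(\bq^\beta z)$, for $\alpha\in\N^{2n}$ and $\beta\in\Z^{2n}$, are algebraically independent over $\C(z)$.
\end{coro}

\begin{proof}
Let $\sigma$, $\sigma_{a_i}$, $\sigma_{b_j}$ multiply $x$, $a_i$, $b_j$ by $q$. The series $\Phi$ is killed by
\[
\mathcal L=x\prod_{i=1}^n(1-a_i\sigma)-\prod_{j=1}^n(1-q^{-1}b_j\sigma).
\]
Moreover $(1-a_i)\sigma_{a_i}\Phi=(1-a_i\sigma)\Phi$ and, for $j\geq2$, $(q-b_j)\sigma_{b_j}^{-1}\Phi=(q-b_j\sigma)\Phi$. So the $K$-span $M$ of the $\sigma^i\Phi$ is a module.

Let $k$ be an algebraic closure of $\C(a,b)$ and let $A\in\GL_n(k(x))$ be the companion matrix of $\mathcal L$. The exponents, that is, the eigenvalues of $A(0)$ and of $A(\infty)$, are the $q/b_j$ and the $1/a_i$. The matrix $A$ is regular and invertible except at $x=1$ and at $x_0=q^{-n}\prod b_j/\prod a_i$. At $1$, the matrix $A$ is regular and its determinant has a simple zero. At $x_0$, the same holds for $A^{-1}$.

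We claim that $M$ is simple of rank $n$. The determinant of a factor of order $p$ of $\mathcal L$ over $k(x)$ is an equation $\sigma u=h u$. Modulo $q^\Z$, we have $h(0)=\prod_{j\in J}b_j^{-1}$ and $h(\infty)=\prod_{i\in I}a_i^{-1}$, with $|I|=|J|=p$. The divisor of $h$ in $k^\times/q^\Z$ is supported on $\{1,x_0\}$, so $h(0)/h(\infty)\in x_0^\Z q^\Z$. This forces $p=0$ or $p=n$. Next, no power of $b_i/b_j$ lies in $q^\Z$ for $i\neq j$. So a $\sigma^N$-submodule over $k(x^{1/N})$ is determined by its exponents at $0$. It is then stable under $\sigma$ and under the Galois group of $k(x^{1/N})/k(x)$, so it is zero or everything. This proves the claim.

Suppose that the corollary is false. By Corollary~\ref{coro:criterion}, the subspace $M\subset\cU$ is fixed pointwise by $\cN=\bigcap_{E\in\cE}\cN_E$, for a finite set $\cE$ of hyperplanes. As $M$ is simple and $\cN$ is normal, $\cN$ acts trivially on the representation attached to $M$. By Proposition~\ref{propo:conn}(2), the module $M$ is the tensor product of a module of rank one and of modules that descend to fewer variables. Two factors of rank at least $2$ would give, for the exponents at $0$, four distinct indices such that a power of $b_ib_j/(b_{i'}b_{j'})$ lies in $q^\Z$. This is impossible. Hence $\End(M)$ descends to $K_E$ for some hyperplane $E$.

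Work at a finite level. For a module and a prime divisor $Y$ of the torus with infinite $\sigma$-orbit, consider the two lattices $\sigma^{\mp N}L^0_{\sigma^{\pm N}Y}$, with $N$ large and divisible. They do not depend on the basis used to define $L^0$. For a module defined over $K_E$, they are equal unless $Y$ has an equation in $K_E$. For $M$, along the components of $x=1$ and of $x=x_0$, they are nested with colength one. Since $n\geq2$, they are not homothetic, so the two lattices of $\End(M)$ are different there. Therefore the monomials $x$ and $x/x_0$ lie in $K_E$.

Since $x\in K_E$, the exponents of $\End(M)$ at $x=0$ and $x=\infty$ are algebraic over $K_E$. Thus the monomials $b_j$ and $a_i/a_j$ lie in $K_E$. Together with $x$ and $x_0$, their exponents span $X$. This contradicts $E\neq X$.
\end{proof}

\appendix
\section{Formal solutions}

We prove here the facts about $\cR$ that were used in Section~\ref{sec:galois}. For $d=1$ and $\Gamma$ cyclic they are classical, see \cite{vdPS}. Throughout, $\Gamma$ may be replaced by any subgroup of finite index.

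\begin{lem}\label{lem:coh}
Let $k$ be the field of series supported on a lattice of $E$, and let $c$ be a monomial cocycle with values in $k$. Let $ke$ be the module given by $\gamma e=c_\gamma e$. If $c$ is not of the form $\gamma\mapsto\gamma^a$ with $z^a\in k$, then $\HH^0(\Gamma,ke)=\HH^1(\Gamma,ke)=0$. In all cases, $\HH^1(\Gamma,k[\ell]e)=0$.
\end{lem}

\begin{proof}
If $\lambda_c\neq0$, choose $\gamma$ with $\lambda_c(\gamma)>0$. Then $1-\gamma$ is invertible on $ke$ and on $k[\ell]e$, with inverse $\sum_{i\geq0}\gamma^i$. As $\Gamma$ is commutative, all the cohomology vanishes.

If $\lambda_c=0$, we argue on each coefficient of $z^a$ separately. A nontrivial character of $\Gamma$ has no cohomology, even after tensoring with the polynomials in $\ell$ of bounded degree. A cocycle with values in $\C[\ell]$ is the coboundary of a polynomial whose degree is larger by at most one. The primitive obtained in this way is supported on the union of the supports of the values of the cocycle at the generators of $\Gamma$, which is well ordered.
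\end{proof}

\begin{propo}\label{propo:formal}
\begin{enumerate}
\item The ring $\cR$ is $\Gamma$-simple, and the constants of its fraction field are $\C$.
\item Every system over $\F_E$ virtually has a fundamental matrix in $\GL_n(\F_E[z^X][\ell][\Theta_E])$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) By Lemma~\ref{lem:coh} and induction on the degree in $\ell$, the summand $\F[\ell]\theta_c$ has no nonzero invariant if $c\neq1$. Arguing on each coefficient of $z^a$, we see that the invariants of $\F[\ell]$ are $\C$. In a nonzero stable ideal of $\F[\ell]$, a monic element with least leading monomial for a graded order is invariant. So $\F[\ell]$ is simple. In a nonzero stable ideal of $\cR$, consider a nonzero element involving the least number of $\theta_c$. By simplicity of $\F[\ell]$, we may take its coefficient of $\theta_1=1$ equal to $1$. It is then invariant, hence equal to $1$. Finally, a simple difference domain has the same constants as its fraction field.

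(2) We call \emph{monomial line} a module of rank one given by a cocycle with values in $Cz^E$. Such a line has a solution $z^a\theta_c$ with $c\in\Theta_E$. By the last assertion of Lemma~\ref{lem:coh}, it is enough to show that every module over $\F_E$ is an iterated extension of monomial lines. For this, it is enough to show that every nonzero module $M$ contains a monomial line. We use induction on $\dim E$. For $E=0$, we take a common eigenvector; its character is virtually $C$-valued.

Let $E'$ be the convex hyperplane of $E$. At a finite level, $M$ is defined over a field $k((y))$, where $y$ is a monomial and $k$ is the field of series supported on a lattice of $E'$. We use the slope decomposition \cite[Section~14.4]{Ked}: over a complete discretely valued field with an isometric automorphism, a difference module is uniquely the direct sum of pure modules of distinct slopes, and a pure module of slope $0$ has a lattice that the operator maps onto itself. By uniqueness, the decomposition for one generator of $\Gamma$ is stable under the others. So we may assume that $M$, of rank $n$, is pure for each generator.

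The leading term of the determinant of $M$ is virtually a monomial cocycle. We twist $M$ by the inverse of its $n$-th root, at a larger level. Then every generator has slope $0$, so it generates a bounded group. As the generators commute, $\Gamma$ is bounded and preserves a $k[[y]]$-lattice $L$.

By induction, after enlarging $k$ and shrinking $\Gamma$, the module $L/yL$ is an iterated extension of monomial lines. By Lemma~\ref{lem:coh}, extensions between lines that are not isomorphic over $k$ split, so each of these lines occurs as a submodule. By density, the operation $ke\mapsto kye$ on isomorphism classes of monomial lines has no periodic point. Hence there is a line $ke\subset L/yL$ which is not isomorphic to a constituent of any $y^iL/y^{i+1}L$ with $i\geq1$. After a twist, $e$ is invariant, and $\HH^1(\Gamma,y^iL/y^{i+1}L)=0$ for all $i\geq1$ by Lemma~\ref{lem:coh}. So $e$ lifts, order by order, to an invariant vector of $L$. This vector spans the required line.
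\end{proof}

\begin{thebibliography}{ADHW24}

\bibitem[ADH21]{ADH}
B.~Adamczewski, T.~Dreyfus, and C.~Hardouin.
\newblock Hypertranscendence and linear difference equations.
\newblock {\em J. Amer. Math. Soc.}, 34:475--503, 2021.

\bibitem[ADHW24]{ADHW}
B.~Adamczewski, T.~Dreyfus, C.~Hardouin, and M.~Wibmer.
\newblock Algebraic independence and linear difference equations.
\newblock {\em J. Eur. Math. Soc.}, 26, 2024. arXiv:2010.09266.

\bibitem[AS17]{AS}
C.~E. Arreche and M.~F. Singer.
\newblock Galois groups for integrable and projectively integrable linear difference equations.
\newblock {\em J. Algebra}, 480:423--449, 2017.

\bibitem[BB92]{BB}
J.-P. B\'ezivin and A.~Boutabaa.
\newblock Sur les \'equations fonctionnelles $p$-adiques aux $q$-diff\'erences.
\newblock {\em Collect. Math.}, 43(2):125--140, 1992.

\bibitem[Bou89]{Bou}
N.~Bourbaki.
\newblock {\em Commutative algebra. Chapters 1--7}.
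\newblock Springer, 1989.

\bibitem[Cas89]{Cas}
P.~J. Cassidy.
\newblock The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras.
\newblock {\em J. Algebra}, 121(1):169--238, 1989.

\bibitem[CTS21]{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock {\em The Brauer--Grothendieck group}.
\newblock Springer, 2021.

\bibitem[DHR21]{DHR}
T.~Dreyfus, C.~Hardouin, and J.~Roques.
\newblock Functional relations of solutions of $q$-difference equations.
\newblock {\em Math. Z.}, 298, 2021. arXiv:1603.06771.

\bibitem[dSG20]{dSG}
E.~de~Shalit and J.~Guti\'errez.
\newblock On the structure of certain $\Gamma$-difference modules.
\newblock arXiv:2012.12353, 2020.

\bibitem[Har08]{Har}
C.~Hardouin.
\newblock Hypertranscendance des syst\`emes aux diff\'erences diagonaux.
\newblock {\em Compos. Math.}, 144(3):565--581, 2008.

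\bibitem[HS08]{HS}
C.~Hardouin and M.~F. Singer.
\newblock Differential Galois theory of linear difference equations.
\newblock {\em Math. Ann.}, 342(2):333--377, 2008.

\bibitem[Joh69]{Joh}
J.~Johnson.
\newblock K\"ahler differentials and differential algebra.
\newblock {\em Ann. of Math. (2)}, 89:92--98, 1969.

\bibitem[Ked10]{Ked}
K.~S. Kedlaya.
\newblock {\em $p$-adic differential equations}.
\newblock Cambridge University Press, 2010.

\bibitem[Ost20]{Ost}
A.~Ostrowski.
\newblock \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen.
\newblock {\em Math. Z.}, 8:241--298, 1920.

\bibitem[OW15]{OW}
A.~Ovchinnikov and M.~Wibmer.
\newblock $\sigma$-Galois theory of linear difference equations.
\newblock {\em Int. Math. Res. Not.}, (12):3962--4018, 2015.

\bibitem[Ram92]{Ram}
J.-P. Ramis.
\newblock About the growth of entire functions solutions of linear algebraic $q$-difference equations.
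\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 1(1):53--94, 1992.

\bibitem[SS19]{SS}
R.~Sch\"afke and M.~F. Singer.
\newblock Consistent systems of linear differential and difference equations.
\newblock {\em J. Eur. Math. Soc.}, 21, 2019. arXiv:1605.02616.

\bibitem[vdPS97]{vdPS}
M.~van~der Put and M.~F. Singer.
\newblock {\em Galois theory of difference equations}, volume 1666 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1997.

\end{thebibliography}
\end{document}
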